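\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\ep{\varepsilon}
\def\ot{\otimes}
\def\hot{\mathbin{\widehat{\otimes}}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\ext}{ext}
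\DeclareMathOperator{\intr}{int}

\title[Lipschitz maps, factorization of Dirac operators]{Lipschitz maps and exact factorization of Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We factorize Dirac operators in unbounded $KK$-theory along maps of arbitrary rank between closed spin$^c$ manifolds. If $f:M\to B$ has Lipschitz constant less than one, then its shriek class has an unbounded representative whose tensor sum with $D_B$ is exactly $D_M\oplus D'$, where $D'$ has an arbitrarily large spectral gap. No curvature term occurs. Moreover, $D_M$ is a norm resolvent limit of tensor sums coming from a given $KK$-class if and only if this is the shriek class of a $1$-Lipschitz map. This covers all Riemannian submersions and all isometric immersions. We also show that exactness can fail at Lipschitz constant one, and that the summand $D'$ cannot in general be omitted.
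\end{abstract}

\maketitle

\section{Introduction}

In noncommutative geometry a closed Riemannian spin$^c$ manifold $M$ is described by its Dirac operator $D_M$. This operator determines the metric, whereas its $K$-homology class $[M]$ is a topological invariant. On the topological side the effect of maps is well understood. Every continuous map $f:M\to B$ of such manifolds has a shriek class $f!$ in $KK$-theory, and Connes and Skandalis \cite{CS84} proved that
\begin{equation}\label{eq:CS}
[M]=f!\hot_{C(B)}[B].
\end{equation}
The metric counterpart of \eqref{eq:CS} is a more delicate matter. One looks for an unbounded Kasparov module $(X,S)$ representing $f!$, in the sense of \cite{BJ83}, and a connection $\nabla$ on $X$, such that $D_M$ is recovered from the tensor sum
\[
S\times_\nabla D_B=S\ot 1+1\ot_\nabla D_B
\]
of \cite{KL13,Mes14}. Data of this kind were proposed in \cite{Mes14} as morphisms of spectral triples, so one would like to know which maps give rise to them.

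Kaad and van Suijlekom \cite{KS18} treated Riemannian submersions of closed even-dimensional manifolds. They showed that the tensor sum of the vertical Dirac operator with $D_B$ differs from $D_M$ by Clifford multiplication with a multiple of the curvature $\Omega$ of the submersion, and they interpreted this term as an obstruction to exact factorization. Their theorem was extended to proper submersions and almost-regular fibrations in \cite{KS20}, and to non-compact fibers by van den Dungen \cite{D22}, always with the curvature term. Van Suijlekom and Verhoeven considered spheres in Euclidean space \cite{SV22} and then Riemannian embeddings of codimension one \cite{SV23}, where $D_M$ appears as the constant term in an asymptotic expansion of a family of tensor sums. For a general smooth $K$-oriented map, an unbounded representative of $f!$ is given by Deeley, Goffeng and Mesland \cite{DGM26}, whose concern is its bordism class. We know of no metric factorization for general maps.

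\medskip

In this paper we obtain such a factorization for closed manifolds of any dimensions, and we find that it is governed by the Lipschitz constant $\Lip(f)$. Our main result is Theorem \ref{thm:main}. Its first part says that for every Lipschitz map $f$ and every $\lambda>0$ with $\lambda\Lip(f)<1$ there are representatives of $f!$ for which
\begin{equation}\label{eq:intro}
S\times_\nabla D_B\;\cong\;\lambda D_M\oplus D',\qquad |D'|\geq\Lambda ,
\end{equation}
as spectral triples, with $\Lambda$ as large as we please. There is no error term, and for a strict contraction one can take $\lambda=1$. The second part is a classification: $D_M$ is a norm resolvent limit of tensor sums coming from a class $\mathsf x$ (Definition \ref{defn:fact}) if and only if $\mathsf x=f!$ for a map with $\Lip(f)\leq 1$. Here the modules are not assumed to be of geometric origin, and the map is reconstructed from them. In particular $D_M$ itself is such a limit for every Riemannian submersion, whatever its curvature, and for every isometric immersion, whatever its codimension.

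The form of \eqref{eq:intro} cannot be improved in general. Without the summand $D'$, a factorization along a smooth map exists up to a term of order zero only for Riemannian submersions, and exactly only if moreover $\Omega=0$ (Proposition \ref{prop:rigid}). And for the projection of the Heisenberg nilmanifold onto the torus, which has Lipschitz constant one, \eqref{eq:intro} is impossible with $\lambda=1$ and $\Lambda$ large (Proposition \ref{prop:threshold}).

Our module lives on a tubular neighborhood of the graph of $f$. Tubular neighborhoods are the standard tool for representing $f!$ \cite{CS84,DGM26}, and potentials that blow up at the boundary of the tube were used in \cite{SV22,SV23}. The gap comes from Witten's deformation \cite{W82}. Two further ingredients make the factorization exact. The first is a metric on the tube for which the projections to $M$ and to $B$ are \emph{both} Riemannian submersions. The second is an algebraic result, Proposition \ref{prop:absorb}. It shows that the action of the resulting curvature terms on the ground states of the Witten operator can be cancelled by a change of $S$ and $\nabla$. We do not treat the non-compact situations of \cite{KS20,D22}.

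\section{Strict contractions}\label{sect:contr}

Throughout, $M$ and $B$ are closed connected Riemannian manifolds of positive dimensions $m$ and $n$. In this section and the next two we fix a smooth map $f:M\to B$ with $\|df_x\|<1$ for all $x\in M$.

Let $p:f^*TB\to M$ be the bundle projection and define $q:f^*TB\to B$ by $q(v)=\exp(v)$. Put $N:=\ker dp$. The pullback of the Levi-Civita connection of $B$ gives a horizontal lift $Y_H$ of each vector field $Y$ on $M$, and it splits the cotangent bundle of the total space as $p^*T^*M\oplus N^*$. For a covector $\eta$ on $B$ we accordingly write
\[
q^*\eta=K\eta+L\eta,\qquad K\eta\in p^*T^*M,\quad L\eta\in N^*.
\]
On the zero section $K$ is the transpose of $df$. We may therefore fix $\ep_0>0$, less than the injectivity radius of $B$, such that $\|K\|<1$ for $|v|\leq\ep_0$. On this set $L$ is invertible. For $0<\ep\leq\ep_0$ we put
\[
Z:=\{v\in f^*TB: |v|<\ep\}.
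\]
The map $(p,q)$ identifies the closure $\overline Z$ with the compact domain $\{(x,y): d(f(x),y)\leq\ep\}$ in $M\times B$.

\begin{lma}\label{l:metric}
There is a metric $g_N$ on $N$ over $\{|v|\leq\ep_0\}$ such that, for the Riemannian metric $p^*g_M\oplus g_N$, both $p^*$ and $q^*$ are isometric on covectors.
\end{lma}
\begin{proof}
The formula $|L\eta|^2:=|\eta|^2-|K\eta|^2$ defines a positive definite metric on $N^*$, and then $|q^*\eta|^2=|K\eta|^2+|L\eta|^2=|\eta|^2$.
\end{proof}

Thus $p:Z\to M$ and $q:Z\to B$ are Riemannian submersions, except that $q$ need not be surjective. We use this metric from now on, although $|v|$ continues to denote the norm in $f^*TB$. As a measure on $Z$ we take
\[
d\mu:=dv\,d\vol_M,
\]
where $dv$ is the Lebesgue measure on the Euclidean fibers of $f^*TB$. We have $\mu=J\cdot(\vol_M\times\vol_B)$ for a positive smooth function $J$ on $\overline Z$, and we give the fiber $Z_y:=q^{-1}(y)\subseteq M$ the measure $\mu_y:=J(\cdot,y)\vol_M$. Finally, we introduce the functions
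\[
\delta:=1-|v|^2/\ep^2,\qquad h:=-\log\delta .
\]
The letter $C$ denotes positive constants, which may change from line to line. They may depend on $\ep$ and on the other geometric choices, but not on the parameter $t$ appearing below, unless we write $C_t$.

\begin{lma}\label{l:h}
For all sufficiently small $\ep$ the following holds.
\begin{enumerate}
\item $Y_H(\delta)=0$ and $\dv_\mu(Y_H)=\dv(Y)\circ p$ for all vector fields $Y$ on $M$. In particular, $dh$ is a section of $N^*$.
\item $\delta^{-1}|v|\leq C|dh|$ and $\delta^{-2}\leq C(1+|dh|^2)$.
\item On the fibers of $p$, the Hessian with respect to $g_N$ satisfies $\Hess h\geq C^{-1}g_N$.
\end{enumerate}
\end{lma}
\begin{proof}
Parallel transport in $f^*TB$ preserves $|v|$ and $dv$, which gives (1). In Euclidean coordinates on a fiber,
\[
\partial_jh=\frac{2v_j}{\ep^2\delta},\qquad
\sum_{j,k}\partial_j\partial_kh\,u_ju_k=\frac{2|u|^2}{\ep^2\delta}+\frac{4\inn{v,u}^2}{\ep^4\delta^2}.
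\]
Since $g_N$ is uniformly equivalent to the Euclidean metric, the first formula gives (2). The Christoffel symbols of $g_N$ in these coordinates are bounded on $\{|v|\leq\ep_0\}$. Hence $\Hess h(u,u)\geq 2\ep^{-2}\delta^{-1}(1-C_0\ep)|u|^2$ with $C_0$ independent of $\ep$, and (3) holds once $C_0\ep<1$.
\end{proof}

We fix such an $\ep$.

\section{Clifford modules and absorption of curvature}\label{sect:cliff}

From now on $M$ and $B$ are spin$^c$ manifolds. In order to handle all dimensions at once, we put $\C_M:=\C$ if $m$ is even. If $m$ is odd, we let $\C_M$ be the Clifford algebra on one odd self-adjoint unitary $e$, and we double the usual spinor bundle. In both cases we obtain a graded hermitian bundle $\Sigma_M$, with grading operator $\gamma$, such that
\[
\Cl(T^*M)\hot\C_M\cong\End(\Sigma_M).
\]
Clifford multiplication $c_M(\xi)$ by a real covector is self-adjoint with square $|\xi|^2$, and we identify vectors with covectors. An even metric Clifford connection commuting with $\C_M$ defines the Dirac operator $D_M=i\sum_jc_M(e_j)\nabla_{e_j}$, where $\{e_j\}$ is a local orthonormal frame. It represents $[M]\in KK(A_M,\C)$, where $A_M:=C(M)\ot\C_M$. We use the same notation for $B$, with local orthonormal frames $\{Y_\alpha\}$. Then $f!\in KK(A_M,A_B)$. The degree of a homogeneous element $a$ is written $\partial a$, and $\{\cdot,\cdot\}$ is the anticommutator.

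On $\overline Z$ consider the graded hermitian bundle and the even isometry
\[
F:=p^*\Sigma_M\ot{\textstyle\bigwedge}N^*,\qquad w:p^*\Sigma_M\to F,\quad w\psi:=\psi\ot1 .
\]
For $\xi\in p^*T^*M$ and $\nu\in N^*$ we define, using exterior and interior multiplication,
\[
c(\xi+\nu):=c_M(\xi)\ot1-i\gamma\ot(\ext\nu-\intr\nu),\qquad
\Theta:=\gamma\ot(\ext dh+\intr dh).
\]
Then $c$ is a Clifford action of $T^*Z$. The odd self-adjoint endomorphism $\Theta$ anticommutes with it, $\Theta^2=|dh|^2$, and $\delta\Theta$ is smooth on $\overline Z$. In the odd-dimensional case $e=e\ot1$ anticommutes with $\Theta$ and with $c(\xi+\nu)$.

Choose a $g_N$-metric connection on $N$ over $\overline Z$, and let $\nabla^F$ be the resulting tensor product connection on $F$. We put
\[
D_H:=i\sum_{j}c(e_j)\nabla^F_{(e_j)_H},\qquad D_N:=\gamma\ot(d_N+d_N^*).
\]
Here $d_N$ is the exterior derivative along the fibers of $p$, and $d_N^*$ is its formal adjoint for the metric $g_N$ and the measure $dv$. Both operators are symmetric on $\Gamma_c^\infty(Z,F)\subseteq L^2(Z,F;\mu)$. For $D_H$ this follows, as for $D_M$, from $[\nabla^F_{Y_H},c(\xi)]=c(\nabla_Y\xi)$ and Lemma \ref{l:h}(1). Moreover $[D_H+D_N,\phi]=ic(d\phi)$ for $\phi\in C^\infty(Z)$.

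For $t\geq1$ we define an even $A_M$-linear isometry by
\[
W_t:L^2(\Sigma_M)\to L^2(Z,F;\mu),\qquad W_t\psi:=\kappa_t\,\delta^t\,w(p^*\psi),
\]
where $\kappa_t^{-2}:=\int_{|v|<\ep}\delta^{2t}dv$. This integral does not depend on the fiber.

\begin{lma}\label{l:ground}
For smooth $\psi$ we have $(D_H+D_N+t\Theta)W_t\psi=W_tD_M\psi$.
\end{lma}
\begin{proof}
We have $D_N+t\Theta=\gamma\ot(d_t+d_t^*)$ with $d_t:=e^{-th}d_Ne^{th}$, and this operator annihilates $W_t\psi$. Since $\delta$ is constant in horizontal directions and the form $1$ is parallel, $D_HW_t\psi=W_tD_M\psi$.
\end{proof}

By Lemma \ref{l:metric}, the operators $c_\alpha:=c(q^*Y_\alpha)$ define an action of $q^*\Cl(T^*B)$ on $F$. The range of $w$ generates $F$ freely under this action:

\begin{lma}\label{l:free}
At every $(x,y)\in\overline Z$ the map $\Cl(T_y^*B)\ot\Sigma_{M,x}\to F_{(x,y)}$, $a\ot\psi\mapsto aw\psi$, is bijective.
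\end{lma}
\begin{proof}
For $\alpha_1<\dots<\alpha_k$, the vector $c_{\alpha_1}\cdots c_{\alpha_k}w\psi$ equals $(-i\gamma)^k\psi\ot LY_{\alpha_1}\wedge\dots\wedge LY_{\alpha_k}$ modulo forms of degree less than $k$, and $L$ is invertible.
\end{proof}

Let $\cC\subseteq\End(F)$ be the graded commutant of $q^*\Cl(T^*B)$. It is a bundle of graded $*$-algebras containing $\Theta$ and $\C_M$. We call an endomorphism of $F$ \emph{admissible} if it has the form
\begin{equation}\label{eq:adm}
U=U_0+i\sum_{\alpha=1}^nc_\alpha U_\alpha ,
\end{equation}
where $U_0\in\cC$ is odd and self-adjoint and $U_1,\dots,U_n\in\cC$ are even and skew-adjoint. We regard the latter as the components of a section of $q^*T^*B\ot\cC$. Such terms can be added to a tensor sum by changing the vertical operator and the connection. The curvature term of \cite{KS18} is quadratic in the $c_\alpha$, so it is not of this form. On the range of $w$, however, the distinction disappears.

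\begin{prop}\label{prop:absorb}
For every smooth odd self-adjoint endomorphism $R$ of $F$ over $\overline Z$ there is an admissible $U$, with smooth coefficients, such that $Uw=Rw$. If $R$ graded commutes with $\C_M$, we can arrange that $U_0,\dots,U_n$ do so too.
\end{prop}
\begin{proof}
We first work at one point of $\overline Z$ and write $\Cl$ for $\Cl(T^*_yB)$. The maps $T\mapsto(-1)^{\partial T}c_\alpha Tc_\alpha$ are commuting involutions of $\End(F)$ with joint eigenspaces $\cC c_{\alpha_1}\cdots c_{\alpha_k}$. Hence $\cC\cdot\Cl$ spans $\End(F)$.

By Lemma \ref{l:free} the map $T\mapsto Tw$ is a bijection $\cC\to\Hom(\Sigma_M,F)$. Its inverse sends a homogeneous $\phi$ to the operator $aw\psi\mapsto(-1)^{\partial a\partial\phi}a\phi\psi$. So for $a\in\Cl$ there is a unique $a^\circ\in\cC$ with $a^\circ w=aw$. Since $abw=ab^\circ w=(-1)^{\partial a\partial b}b^\circ a^\circ w$, we have
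\begin{equation}\label{eq:anti}
(ab)^\circ=(-1)^{\partial a\partial b}b^\circ a^\circ .
\end{equation}

Let $\phi\in\Hom(\Sigma_M,F)$ be odd, and suppose that $\re\Tr(\phi^*Uw)=0$ for all admissible $U$. To prove that $Rw$ is of the form $Uw$, it suffices to show that $\re\Tr(\phi^*Rw)=0$. Write $\phi=rw$ with $r\in\cC$ odd, and put
\[
\Pi:=ww^*,\qquad \Xi:=\phi w^*+w\phi^*=r\Pi+\Pi r^* .
\]
Then $\Tr(\Xi T)=2\re\Tr(\phi^*Tw)$ for all self-adjoint $T$, so it is enough to prove that $\Xi=0$.

Let $\mathbb E:\End(F)\to\cC$ be the trace-preserving conditional expectation. By assumption $\Tr(\Xi U)=0$ for all admissible $U$. By complex linearity, and because odd operators have trace zero, the same holds for all $U\in\cC+\sum_\alpha\cC c_\alpha$. This means that
\[
\mathbb E(\Xi)=0,\qquad \mathbb E(c_\alpha\Xi)=0\quad(\alpha=1,\dots,n).
\]
The element $\Pi_0:=\mathbb E(\Pi)$ is invertible. Indeed, if $T\in\cC$ and $T\Pi_0=0$, then $\Tr(T\Pi T^*)=\Tr(T\Pi_0T^*)=0$, so that $Tw=0$ and $T=0$. The equation $\mathbb E(\Xi)=0$ reads $\Pi_0r^*=-r\Pi_0$. Using $a\Pi=a^\circ\Pi$, we find for homogeneous $a\in\Cl$ that
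\[
\mathbb E(a\Xi)=(-1)^{\partial a}ra^\circ\Pi_0+a^\circ\Pi_0r^*
=\big((-1)^{\partial a}ra^\circ-a^\circ r\big)\Pi_0 .
\]
Taking $a=c_\alpha$ shows that $r$ anticommutes with every $c_\alpha^\circ$. By \eqref{eq:anti} it then graded commutes with every $a^\circ$, so that $\mathbb E(a\Xi)=0$ for all $a\in\Cl$. Thus $\Tr(Ta\Xi)=0$ for all $T\in\cC$ and $a\in\Cl$, and therefore $\Xi=0$.

It follows that the bundle map $(U_0,\dots,U_n)\mapsto Uw$ has as its image the real vector bundle of all odd $\phi$ for which $w^*\phi$ is self-adjoint. A surjective bundle map has a smooth right inverse, which gives a smooth solution. If $m$ is odd and $R$ anticommutes with $e$, then $-eUe$ is another admissible solution because $ew=we$, and we replace $U$ by $\frac12(U-eUe)$.
\end{proof}

\section{Exact factorization in unbounded $KK$-theory}\label{sect:exact}

We begin by specifying what we mean by a factorization. The first notion is a variant of the one in \cite{Mes14}, in which we keep only the conditions needed for Kucerovsky's theorem.

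\begin{defn}\label{defn:corr}
A {\em correspondence} $(X,S,\nabla)$ from $M$ to $B$ consists of an unbounded Kasparov module $(C^\infty(M)\ot\C_M,X,S)$ from $A_M$ to $A_B$, with unital left action, and an even metric $\C_B$-linear connection $\nabla_Y:\cX\to X$, where $Y$ runs over the vector fields on $B$. Here $\cX\subseteq\dom(S)$ is a graded sub-bimodule over the smooth algebras which is dense in $X$. The {\em tensor sum} is defined in $H:=X\hot_{A_B}L^2(\Sigma_B)$ by
\begin{equation}\label{eq:sum}
\xi\ot r\mapsto S\xi\ot r+(-1)^{\partial\xi}\Big(\xi\ot D_Br+i\sum_\alpha\nabla_{Y_\alpha}\xi\ot c_B(Y_\alpha)r\Big)
\end{equation}
for $\xi\in\cX$ and smooth $r$. We require of its closure $D=S\times_\nabla D_B$ that
\begin{enumerate}
\item $D$ is self-adjoint, has compact resolvent, has bounded commutators with $C^\infty(M)$ and graded commutes with $\C_M$;
\item $\dom(D)\subseteq\dom(S\ot1)$, and $\re\inn{(S\ot1)u,Du}\geq-C\|u\|^2$ on $\dom(D)$ for some $C$.
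\end{enumerate}
\end{defn}

In even dimensions the unitary $\xi\ot r\mapsto(-1)^{\partial\xi\partial r}\xi\ot r$ carries \eqref{eq:sum} to the tensor sum of \cite{KS18}. Functions $b$ and one-forms $\eta$ on $B$ act on $H$ by $b(\xi\ot r)=\xi\ot br$ and $c(\eta)(\xi\ot r)=(-1)^{\partial\xi}\xi\ot c_B(\eta)r$. For smooth $b$ we have
\begin{equation}\label{eq:Db}
b\dom(D)\subseteq\dom(D),\qquad [D,b]=ic(db).
\end{equation}

\begin{defn}\label{defn:fact}
Let $\lambda,\Lambda>0$. An {\em exact factorization of $\lambda D_M$ with gap $\Lambda$} is a correspondence together with an even $A_M$-linear isometry $W:L^2(\Sigma_M)\to H$ such that
\begin{enumerate}
\item $W\dom(D_M)\subseteq\dom(D)$ and $DW=\lambda WD_M$ on $\dom(D_M)$;
\item $\|Du\|\geq\Lambda\|u\|$ for all $u\in\dom(D)$ with $W^*u=0$;
\item $\|[D,a]\|=\lambda\|[D_M,a]\|$ for all $a\in C^\infty(M)$.
\end{enumerate}
An {\em asymptotic factorization of $D_M$} is a sequence of correspondences, with tensor sums $D_k$ and even $A_M$-linear isometries $W_k:L^2(\Sigma_M)\to H_k$, such that $\sup_k\|[D_k,a]\|<\infty$ for each $a\in C^\infty(M)$ and
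\[
\big\|(D_k+i)^{-1}-W_k(D_M+i)^{-1}W_k^*\big\|\to0 .
\]
It {\em localizes at} a continuous map $g:M\to B$ if $\|bW_k\psi-W_k(b\circ g)\psi\|\to0$ for all $b\in C(B)$ and $\psi\in L^2(\Sigma_M)$.
\end{defn}

In an exact factorization $W$ intertwines the resolvents, so the projection $WW^*$ commutes with $D$ as well as with $A_M$. This gives the decomposition \eqref{eq:intro}. Condition (3) prevents the gap from being produced by a mere rescaling. Exact factorizations of $\lambda_kD_M$ with gaps $\Lambda_k$ form an asymptotic factorization of $D_M$ whenever $\lambda_k\to1$ and $\Lambda_k\to\infty$.

\medskip

We return to the smooth strict contraction $f$. Let $E$ be the graded bundle over $\overline Z$ whose homogeneous elements are the linear maps $\xi:q^*\Sigma_B\to F$ with $\xi c_B(Y_\alpha)=(-1)^{\partial\xi}c_\alpha\xi$. By composition, $\cC$ acts on $E$ from the left and $\C_B$ from the right. The product $\xi^*\xi'$ lies in the graded commutant of $\Cl(T^*B)$ in $\End(\Sigma_B)$, which is $\C_B$. Every graded Clifford module is a sum of copies of the spinor module and of its oppositely graded version, so evaluation is a unitary isomorphism $E\hot_{\C_B}q^*\Sigma_B\cong F$.

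Let $X$ be the completion of $\cX:=\Gamma_c^\infty(Z,E)$ for the $A_B$-valued inner product
\[
\inn{\xi,\xi'}(y):=\int_{Z_y}\xi^*\xi'\,d\mu_y ,
\]
with $A_M$ acting through $p$ and $A_B$ through $q$. By Fubini's theorem, evaluation identifies $H$ with $L^2(Z,F;\mu)$. It identifies the domain of \eqref{eq:sum} with $\Gamma_c^\infty(Z,F)$.

We call a differential operator on $Z$ \emph{tame} if its coefficients are smooth on $\overline Z$. Let $\pi$ be one of the maps $p$, $q$ and $Z\to\{\mathrm{pt}\}$. A \emph{Dirac operator along $\pi$} is a tame first-order operator on $F$ (or on $E$, if $\pi=q$) which differentiates only along the fibers of $\pi$, is symmetric on each fiber, and has symbol $ic$ on covectors tangent to the fibers. The fibers carry the measures $dv$, $\mu_y$ and $\mu$, respectively. For $\pi=q$ this symbol lies in $\cC$, so that it does act on $E$.

\begin{prop}\label{prop:sum}
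There are an odd $\C_B$-linear Dirac operator $S_0$ along $q$ on $E$, and a tame even metric $\C_B$-linear connection $\nabla$ on $\cX$, both graded commuting with $\C_M$, with the following property. For every $t$, the tensor sum of $S_t:=S_0+t\Theta$ with $D_B$ is
\[
D_t=D_H+D_N+t\Theta+Q ,
\]
where $Q$ is a tame self-adjoint endomorphism of $F$, independent of $t$, with $Qw=0$.
\end{prop}
\begin{proof}
Choose an even metric $\C_B$-linear connection $\nabla^E$ on $E$ over $\overline Z$. After averaging we may assume that it commutes with $\C_M$. Let $\widetilde S$ be the symmetric part of $i\sum_lc(u_l)\nabla^E_{u_l}$, where $\{u_l\}$ is a local orthonormal frame of $\ker dq$. For a vector field $Y$ on $B$, let $\widetilde Y$ be its lift orthogonal to $\ker dq$. As in \cite{KS18}, we correct the induced connection by a divergence term:
\[
\widetilde\nabla_Y:=\nabla^E_{\widetilde Y}+\tfrac12k(Y),\qquad k(Y):=\dv_\mu\widetilde Y-(\dv Y)\circ q .
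\]
For $\phi\in C_c^\infty(Z)$ we have $Y\int_{Z_y}\phi\,d\mu_y=\int_{Z_y}(\widetilde Y\phi+k(Y)\phi)\,d\mu_y$, as one sees by integrating against a test function on $B$. Hence $\widetilde\nabla$ is metric.

The tensor sum formed with $\widetilde S$ and $\widetilde\nabla$ is thus a tame odd symmetric first-order operator on $F$. Its symbol is $ic$, because $q$ is a Riemannian submersion. It therefore equals $D_H+D_N-R$ for a tame odd self-adjoint endomorphism $R$, which graded commutes with $\C_M$. Take $U$ from Proposition \ref{prop:absorb}, and put $S_0:=\widetilde S+U_0$ and $\nabla_{Y_\alpha}:=\widetilde\nabla_{Y_\alpha}+U_\alpha$. By \eqref{eq:adm} and \eqref{eq:sum} this adds $U$ to the tensor sum, so the claim holds with $Q:=U-R$.
\end{proof}

We turn to the analysis. If $T$ is a Dirac operator along $\pi$ and $T'$ is any tame first-order operator along the fibers of $\pi$, then
\begin{equation}\label{eq:garding}
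\|T'u\|\leq C(\|Tu\|+\|u\|)
\end{equation}
for all compactly supported smooth sections $u$ on a fiber, uniformly in the fiber. Indeed, $T^2$ differs from a fiberwise connection Laplacian by a tame first-order operator along the fibers. Furthermore, if $T$ is any tame first-order operator whose symbol anticommutes with $\Theta$, then $\{T,\delta\Theta\}$ is tame of order zero. By Lemma \ref{l:h}(2) we then have the pointwise bound
\begin{equation}\label{eq:anticomm}
|\{T,\Theta\}|=\big|\delta^{-1}\{T,\delta\Theta\}-\delta^{-2}[T,\delta]\,\delta\Theta\big|\leq C(1+|dh|^2).
\end{equation}

\begin{lma}\label{l:basic}
Let $T$ be a Dirac operator along $\pi$ and put $T_t:=T+t\Theta$. For all sufficiently large $t$, on every fiber of $\pi$ and for all compactly supported smooth $u$,
\begin{align}
\|Tu\|^2+\tfrac12t^2\|\Theta u\|^2&\leq\|T_tu\|^2+Ct\|u\|^2,\label{eq:basic}\\
t\|\delta^{-1}u\|&\leq C\|(T_t\pm it)u\|.\label{eq:hardy}
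\end{align}
Moreover, $T_t$ is essentially self-adjoint with compact resolvent on every fiber.
\end{lma}
\begin{proof}
By \eqref{eq:anticomm} we have $\|T_tu\|^2\geq\|Tu\|^2+(t^2-Ct)\|\Theta u\|^2-Ct\|u\|^2$, which gives \eqref{eq:basic}. Then \eqref{eq:hardy} follows from Lemma \ref{l:h}(2) and $\|(T_t\pm it)u\|^2=\|T_tu\|^2+t^2\|u\|^2$.

Suppose that $u$ is square integrable on a fiber and that $(T_t\pm it)u=0$ weakly. Then $u$ is smooth by ellipticity. For $s>0$ the function $\chi:=\max(\delta-s,0)$ is Lipschitz with compact support, so \eqref{eq:hardy} applies to $\chi u$ and yields
\[
t\|\delta^{-1}\chi u\|\leq C\|[T,\chi]u\|\leq C\|u\|
\]
with constants independent of $s$. Letting $s\to0$ we get $t\|u\|\leq C\|u\|$, so that $u=0$ for large $t$. This proves essential self-adjointness. By \eqref{eq:garding} and \eqref{eq:basic} the domain of the closure embeds continuously in the Sobolev space $H^1_0$, and the resolvent is compact by Rellich's theorem.
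\end{proof}

By integration over the base, the fiberwise estimates also hold on $\Gamma_c^\infty(Z,F)$. We use the symbols $S_t$ and $D_t$ for the closures as well.

\begin{prop}\label{prop:corr}
For all sufficiently large $t$, the triple $(X,S_t,\nabla)$ is a correspondence.
\end{prop}
\begin{proof}
The range of $S_t\pm it$ is a closed submodule of $X$. By Lemma \ref{l:basic} its image in each fiber $L^2(Z_y,E)$ is dense, and a partition of unity on $B$ shows that it is all of $X$. Hence $S_t$ is self-adjoint and regular. Its commutators with $C^\infty(M)$ are tame endomorphisms, and so they are bounded.

To see that the resolvent is compact, embed $E$ isometrically in a trivial bundle with fiber $\C_B^l$, with orthogonal projection $P_E$. We extend sections on $Z_y\subseteq M$ by zero. By \eqref{eq:garding}, \eqref{eq:basic} and \eqref{eq:hardy},
\[
\|\delta^{-1}\xi\|+\sup_y\|\xi(\cdot,y)\|_{H^1(M)}\leq C_t\|(S_t+i)\xi\|\qquad(\xi\in\cX).
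\]
Let $\chi\in C_c^\infty(Z,[0,1])$ equal one on $\{\delta\geq s\}$, and let $P_j$ be the projection onto the first $j$ eigenfunctions of the scalar Laplacian of $M$. Then $\xi\mapsto\chi P_EP_j(\chi\xi)$ is an operator of finite rank on the module $X$, and
\[
\|\xi-\chi P_EP_j(\chi\xi)\|\leq C_t\big(s+C_\chi\|1-P_j\|_{H^1\to L^2}\big)\|(S_t+i)\xi\| .
\]
Taking first $s$ small and then $j$ large shows that $(S_t+i)^{-1}$ is compact. So $(X,S_t)$ is an unbounded Kasparov module.

Condition (1) of Definition \ref{defn:corr} follows from Lemma \ref{l:basic}, applied to $T=D_H+D_N+Q$, and from
\begin{equation}\label{eq:Da}
[D_t,a]=ic_M(da)\ot1\qquad(a\in C^\infty(M)).
\end{equation}
For condition (2) we abbreviate $S_t\ot1$ to $S_t$ and write $D_t=S_t+T'$, where $T'$ is tame and independent of $t$. The symbols of $S_0$ and $T'$ anticommute, so $\{S_0,T'\}$ has order one. It differentiates only along the fibers of $q$, because $[\{S_0,T'\},b]=i\{S_0,c(db)\}=0$ for $b\in C^\infty(B)$. By \eqref{eq:garding}, \eqref{eq:anticomm} and \eqref{eq:basic} we get, for large $t$ and $u\in\Gamma_c^\infty(Z,F)$,
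\begin{align*}
|2\re\inn{S_tu,T'u}|&\leq C(\|S_0u\|+\|u\|)\|u\|+Ct(\|\Theta u\|^2+\|u\|^2)\\
&\leq\tfrac12\|S_tu\|^2+C_t\|u\|^2 .
\end{align*}
Hence $\|D_tu\|^2\geq\frac12\|S_tu\|^2-C_t\|u\|^2$ and $2\re\inn{S_tu,D_tu}\geq-C_t\|u\|^2$. The first inequality gives the inclusion of domains, and the second then extends to $\dom(D_t)$.
\end{proof}

\begin{thm}\label{thm:exact}
For all sufficiently large $t$, the correspondence $(X,S_t,\nabla)$ and the isometry $W_t$ form an exact factorization of $D_M$ with gap $C^{-1}\sqrt t$. Moreover,
\[
\|bW_t-W_t(b\circ f)\|\leq\ep\Lip(b)
\]
for all Lipschitz functions $b$ on $B$, and the left-hand side tends to zero as $t\to\infty$.
\end{thm}
\begin{proof}
Since $Qw=0$, Lemma \ref{l:ground} gives $D_tW_t\psi=W_tD_M\psi$ pointwise for smooth $\psi$. Both sides are square integrable and $D_t$ is essentially self-adjoint on $\Gamma^\infty_c(Z,F)$, so $W_t\psi\in\dom(D_t)$. Taking closures gives condition (1) of Definition \ref{defn:fact}, and condition (3) follows from \eqref{eq:Da}. The last assertion holds because $b$ acts as $b\circ q$, because $d(q(v),f(p(v)))=|v|$, and because the probability measures $\kappa_t^2\delta^{2t}dv$ concentrate at $v=0$.

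It remains to establish the gap. Put $G:=D_N+t\Theta$ and $P:=W_tW_t^*$. We first work on one fiber of $p$. Write $dv=e^{-2\phi}d\vol_{g_N}$, where $\phi$ is smooth on $\overline Z$, and put $\Psi:=th+\phi$. For compactly supported $u=e^{-th}\omega$, the Bochner formula for the measure $e^{-2\Psi}d\vol_{g_N}$ reads
\[
\|Gu\|^2=\int\big(|\nabla\omega|^2+\inn{(\mathcal W+2\Hess\Psi)\omega,\omega}\big)e^{-2\Psi}d\vol_{g_N}.
\]
Here $\mathcal W$ is the Weitzenb\"ock curvature of $g_N$, and the Hessian acts on forms as a derivation. Both preserve the degree and vanish in degree zero. By Lemma \ref{l:h}(3) we get $\|Gu\|^2\geq C^{-1}t\|u_+\|^2$ for large $t$, where $u_+$ is the part of $u$ of positive form degree. This extends to the closure of $G$, which is self-adjoint with discrete spectrum by Lemma \ref{l:basic}. The kernel thus consists of forms of degree zero annihilated by $d_t$, and so it equals $\delta^tw(\Sigma_{M,x})$. Since $G$ interchanges even and odd forms, every non-zero eigenvalue of $G^2$ has an eigenvector of odd form degree, and is therefore at least $C^{-1}t$. As $P$ is the fiberwise projection onto the kernel, we conclude that
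\begin{equation}\label{eq:fibergap}
\|Gu\|^2\geq C^{-1}t\|(1-P)u\|^2\qquad(u\in\Gamma_c^\infty(Z,F)).
\end{equation}

Next we estimate $\{D_H,G\}$. The tame operator $\{D_H,D_N\}$ has order one, since the symbols anticommute. It differentiates only along the fibers of $p$, since $D_N$ anticommutes with $[D_H,a]$ for $a\in C^\infty(M)$. Further, $D_H$ commutes with $\delta$, so that
\[
\{D_H,\Theta\}=i\delta^{-1}\sum_jc(e_j)\big[\nabla^F_{(e_j)_H},\delta\Theta\big].
\]
The sum is smooth on $\overline Z$. It vanishes on the zero section, because $\delta\Theta$ vanishes there and $(e_j)_H$ is tangent to it. Hence $|\{D_H,\Theta\}|\leq C\delta^{-1}|v|\leq C|dh|$. Using \eqref{eq:garding} and \eqref{eq:basic} we obtain
\begin{align*}
|2\re\inn{D_Hu,Gu}|&\leq C\big(\|D_Nu\|+\|u\|+t\|\Theta u\|\big)\|u\|\\
&\leq C\big(\|Gu\|+\sqrt t\,\|u\|\big)\|u\|\leq\tfrac12\|Gu\|^2+C\sqrt t\,\|u\|^2 .
\end{align*}
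Since $D_t=D_H+G+Q$ with $Q$ bounded, this and \eqref{eq:fibergap} give
\[
\|D_tu\|^2\geq C^{-1}t\|(1-P)u\|^2-C\sqrt t\,\|u\|^2 .
\]
This inequality extends to $\dom(D_t)$, and for $Pu=0$ and large $t$ it is the desired gap.
\end{proof}

\section{Asymptotic factorization and Lipschitz maps}\label{sect:asymp}

We now show that every asymptotic factorization comes from a map. The same argument will identify the class of the modules $(X,S_t)$ above.

We use Poincar\'e duality in the following form \cite[Section 4]{Kas88}. Let $\Delta\in KK(A_B\ot C(B),\C)$ be the class of $D_B$, with both algebras acting on $L^2(\Sigma_B)$. For separable graded $C^*$-algebras $A$ and $A'$, the Kasparov product with $\Delta$ over $A_B$ is a natural isomorphism
\[
\PD:KK(A,A'\hot A_B)\to KK(A\ot C(B),A').
\]
For a continuous map $f:M\to B$, we let $[M]_f\in KK(A_M\ot C(B),\C)$ be the pullback of $[M]$ under $a\ot b\mapsto a\,(b\circ f)$. The class $f!$ is that of any smooth map homotopic to $f$.

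\begin{lma}\label{l:PD}
We have $\PD(f!)=[M]_f$. For any correspondence, $\PD[X,S]$ is the class of $(H,D)$ over $A_M\ot C(B)$. In particular, $D$ represents the Kasparov product of $[X,S]$ and $[B]$.
\end{lma}
\begin{proof}
We may assume that $f$ is smooth. Write $f=q\circ\iota$, where $\iota:M\to Z$ is the zero section of a small disc bundle in $f^*TB$. By \cite{CS84} we have $f!=\iota!\hot q!$, where $\iota!$ is a $C(M)$-linear Thom cycle and $q!$ is a $C(B)$-linear fiberwise Dirac cycle. Now $\PD(f!)$ is the product $\iota!\hot q!\hot[B]$ with an additional action of $C(B)$ on the last factor. By $C(B)$-linearity this action can be moved to the middle factor, where it is given by $q^*$. Since $q$ is homotopic to $f\circ p$, we may replace $q^*$ by $p^*f^*$. By $C(M)$-linearity the action then moves to the first factor, where it is given by $f^*$. The first claim now follows from \eqref{eq:CS}.

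For the second claim, let $C(B)$ act on $X$ from the left by right multiplication. Then $\PD[X,S]$ is the product of the resulting cycle with $[B]$. By Kucerovsky's theorem \cite[Theorem 13]{Kuc97}, the cycle $(H,D)$ represents this product provided that condition (2) of Definition \ref{defn:corr} holds and that $r\mapsto D(\xi\ot r)-(-1)^{\partial\xi}\xi\ot D_Br$ is bounded on $\dom(D_B)$ for all homogeneous $\xi\in\cX$. The latter is clear from \eqref{eq:sum}.
\end{proof}

\begin{lma}\label{l:lip}
Let $T$ be an even bounded operator on $L^2(\Sigma_M)$ which commutes with $A_M$, preserves $\dom(D_M)$ and has bounded commutator with $D_M$. Then $T$ is multiplication by a Lipschitz function $z$, and $[D_M,T]=ic_M(dz)$.
\end{lma}
\begin{proof}
Since $T$ commutes with $C(M)$, it is a bounded measurable section of $\End(\Sigma_M)$. This section is of class $H^1$, because $T$ maps smooth spinors to $H^1$. For real $a\in C^\infty(M)$ and $s\in\R$ we have
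\[
e^{-isa}[D_M,T]e^{isa}=[D_M,T]-s[c_M(da),T].
\]
The left-hand side is bounded in $s$, so $T$ commutes with Clifford multiplication. As it also commutes with $\C_M$, it is a scalar function $z$. Finally $ic_M(dz)=[D_M,T]$ is bounded, so $z$ is Lipschitz.
\end{proof}

\begin{prop}\label{prop:map}
Every asymptotic factorization of $D_M$ has a subsequence which localizes at a map $f:M\to B$ with $\Lip(f)\leq1$.
\end{prop}
\begin{proof}
After passing to a subsequence, $W_k^*bW_k$ converges weakly to an operator $\Phi(b)$ for every $b\in C(B)$. Put $\cR_k:=(D_k+i)^{-1}$ and $\cR:=(D_M+i)^{-1}$, and let $b$ be real and smooth. By \eqref{eq:Db} we have $b\cR_k=\cR_k(b+ic(db)\cR_k)$, and hence
\[
bW_k\cR=W_k\cR\big(W_k^*bW_k+iW_k^*c(db)W_k\cR\big)+o(1)
\]
in norm. Every subsequence has a further subsequence along which $iW_k^*c(db)W_k$ converges weakly to some $T_b$, with $\|T_b\|\leq\Lip(b)$. The compact operator $\cR$ turns weak convergence into norm convergence, so along this subsequence
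\[
\|bW_k\cR\psi-W_k\cR(\Phi(b)+T_b\cR)\psi\|\to0\qquad(\psi\in L^2(\Sigma_M)).
\]
Applying $W_k^*$ gives $\Phi(b)\cR=\cR(\Phi(b)+T_b\cR)$. This has two consequences. First, $\Phi(b)$ preserves $\dom(D_M)$ and $[D_M,\Phi(b)]=T_b$. Second, $\|(bW_k-W_k\Phi(b))\cR\psi\|\to0$. The second statement does not involve $T_b$, so it holds along the whole sequence, and by density $\|bW_k\psi-W_k\Phi(b)\psi\|\to0$ for all $b\in C(B)$ and all $\psi$.

It follows that $\Phi$ is a unital $*$-homomorphism. By Lemma \ref{l:lip} it takes values in $C(M)$, so $\Phi=f^*$ for a continuous map $f$. The same lemma gives $\Lip(b\circ f)\leq\Lip(b)$ for all real smooth $b$. Taking the supremum of $|b(f(x))-b(f(x'))|$ over such $b$ with $\Lip(b)\leq1$, we obtain $d(f(x),f(x'))\leq d(x,x')$.
\end{proof}

The next proof uses a Kasparov module over the compact space $\N^+:=\N\cup\{\infty\}$. This device is familiar from Pimsner's description of convergence in $KK$-groups, see \cite{Dad05}.

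\begin{prop}\label{prop:class}
If an asymptotic factorization of $D_M$ localizes at $f$, then $\Lip(f)\leq1$ and $[X_k,S_k]=f!$ for all sufficiently large $k$.
\end{prop}
\begin{proof}
A sequence localizes at no more than one map, so $\Lip(f)\leq1$ by Proposition \ref{prop:map}. Put $H_\infty:=L^2(\Sigma_M)$ and $D_\infty:=D_M$, with $C(B)$ acting through $f^*$. Let $\mathbb H$ be the graded Hilbert $C(\N^+)$-module of all families $u_k\in H_k$, $k\in\N^+$, with $\|u_k-W_ku_\infty\|\to0$. It is countably generated, and localization implies that $A_M\ot C(B)$ acts on it.

The family $(D_\bullet+i)^{-1}$ is a compact operator on $\mathbb H$. Indeed, it is the sum of the compact family $W_\bullet(D_M+i)^{-1}W_\bullet^*$ and of a sequence of compact operators tending to zero in norm. It follows that $\varphi(D_\bullet)$ is compact for every $\varphi\in C_0(\R)$. The range of $(D_\bullet+i)^{-1}$ is dense in every fiber, and hence in $\mathbb H$. Therefore the family $\mathbb F:=\frac2\pi\arctan(D_\bullet)$ preserves $\mathbb H$. It is odd and self-adjoint, it graded commutes with $\C_M$, and $1-\mathbb F^2$ is compact. For $u$ in $C^\infty(M)$ or in $C^\infty(B)$ we have
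\[
[\mathbb F,u]=\frac1\pi\int_1^\infty\big[(D_\bullet+i\tau)^{-1}+(D_\bullet-i\tau)^{-1},u\big]\,d\tau .
\]
The integrand is compact and has norm at most $2\tau^{-2}\sup_k\|[D_k,u]\|$, so $[\mathbb F,u]$ is compact. Thus $(\mathbb H,\mathbb F)$ defines a class in $KK(A_M\ot C(B),C(\N^+))$.

By Poincar\'e duality for $B$ and for $M$, this group is a $K$-theory group of $M\times B\times\N^+$, compatibly with restriction to points of $\N^+$. Since close projections, and close unitaries, are homotopic, the restrictions of a class to $k$ and to $\infty$ agree for large $k$. This says that $[H_k,D_k]=[M]_f$. By Lemma \ref{l:PD} and the injectivity of $\PD$ we conclude that $[X_k,S_k]=f!$.
\end{proof}

We can now assemble our main result.

\begin{thm}\label{thm:main}
Let $M$ and $B$ be closed connected Riemannian spin$^c$ manifolds.
\begin{enumerate}
\item Let $f:M\to B$ be a Lipschitz map and let $\lambda>0$ satisfy $\lambda\Lip(f)<1$. For all $\Lambda,\ep>0$ there is an exact factorization of $\lambda D_M$ with gap $\Lambda$ such that $[X,S]=f!$ and $\|bW-W(b\circ f)\|\leq\ep\Lip(b)$ for all Lipschitz functions $b$ on $B$.
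\item For $\mathsf x\in KK(A_M,A_B)$ the following are equivalent:
\begin{enumerate}
\item $\mathsf x=f!$ for a map $f$ with $\Lip(f)\leq1$;
\item for all $0<\lambda<1$ and $\Lambda>0$ there is an exact factorization of $\lambda D_M$ with gap $\Lambda$ and $[X,S]=\mathsf x$;
\item there is an asymptotic factorization of $D_M$ with $[X_k,S_k]=\mathsf x$ for all $k$.
\end{enumerate}
\item There is an asymptotic factorization of $D_M$ localizing at a given continuous map $f$ if and only if $\Lip(f)\leq1$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The operator $\lambda D_M$ is the Dirac operator of the metric $\lambda^{-2}g_M$, for which $f$ has Lipschitz constant $\lambda\Lip(f)$. So we may assume that $\lambda=1$ and $\Lip(f)<1$.

We may also assume that $f$ is smooth. To see this, embed $B$ isometrically in a Euclidean space and apply the heat semigroup of $M$ to $f$. If the Ricci curvature of $M$ is at least $-\rho$, then in time $\tau$ the heat semigroup increases Lipschitz constants of real functions by a factor of at most $e^{\rho\tau}$ \cite[Section 3.2]{BGL14}. Composing with linear functionals gives the same bound for vector-valued functions. The nearest point projection onto $B$ has a derivative of norm close to one near $B$. For small $\tau$ we thus obtain smooth strict contractions $M\to B$ which are uniformly as close to $f$ as we wish, and in particular homotopic to $f$.

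For smooth $f$ we apply Theorem \ref{thm:exact} with a sufficiently thin tube. Along any sequence $t_k\to\infty$ it gives an asymptotic factorization localizing at $f$. By Proposition \ref{prop:class}, every term with $k$ large has all the required properties.

(2) The implication (a)$\Rightarrow$(b) follows from (1), and (b)$\Rightarrow$(c) follows by letting $\lambda\to1$ and $\Lambda\to\infty$. The implication (c)$\Rightarrow$(a) follows from Propositions \ref{prop:map} and \ref{prop:class}.

(3) Necessity is contained in Proposition \ref{prop:class}. For sufficiency we apply (1) with $\lambda\to1$, $\Lambda\to\infty$ and $\ep\to0$.
\end{proof}

After rescaling, part (3) shows that the conclusion of part (1) is false whenever $\lambda\Lip(f)>1$.

\section{The curvature obstruction}\label{sect:obstr}

It remains to discuss the role of the summand $D'$, and the borderline case $\lambda\Lip(f)=1$. The curvature $\Omega$ of a Riemannian submersion is, up to sign, the vertical part of the Lie bracket of horizontal vector fields.

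If an even $A_M$-linear \emph{unitary} $W$ carries a bounded perturbation of $D_M$ to a tensor sum, then Lemma \ref{l:lip} shows that $bW=W(b\circ f)$ for a Lipschitz map $f$. The following result therefore shows that, among smooth maps and without a complementary summand, neither the hypothesis nor the curvature term in \cite{KS18} can be removed.

\begin{prop}\label{prop:rigid}
Let $f:M\to B$ be smooth, let $V$ be a smooth endomorphism of $\Sigma_M$ and let $D$ be the tensor sum of a correspondence. Suppose that an isometry $W:L^2(\Sigma_M)\to H$ satisfies $DW=W(D_M+V)$ on $\dom(D_M)$ and $bW=W(b\circ f)$ for all $b\in C(B)$. Then $f$ is a Riemannian submersion. If $V=0$, then $\Omega=0$.
\end{prop}
\begin{proof}
By \eqref{eq:Db} we have $c(\eta)W=Wc_M(f^*\eta)$ for $\eta=db$, and hence for every one-form $\eta$ on $B$. Applying this twice to a real form gives $|\eta|^2\circ f=|f^*\eta|^2$, so $f$ is a Riemannian submersion.

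Let $b_1,b_2\in C^\infty(B)$ be real and put $Y:=\grad b_1$. On $B$ we have $\{D_B,c_B(db_1)\}=2i\nabla_Y+i\dv Y$. From \eqref{eq:sum} we obtain
\[
\{D,c(db_1)\}(\xi\ot r)=\xi\ot(2i\nabla_Y+i\dv Y)r+2i\nabla_Y\xi\ot r ,
\]
and therefore, on the domain of \eqref{eq:sum},
\begin{equation}\label{eq:identity}
\big[\{D,c(db_1)\},c(db_2)\big]=2i\,c(\nabla_Ydb_2).
\end{equation}
For smooth $\psi$, the vector $W\psi$ and its images under products of the $c(db_j)$ lie in $\dom(D)$. Taking inner products with $W\psi$ and using self-adjointness, we see that \eqref{eq:identity} holds on $W\psi$ as well.

Now let $V=0$ and put $a_j:=b_j\circ f$. By the same computation on $M$, the left-hand side of \eqref{eq:identity} sends $W\psi$ to $2iWc_M(\nabla_{\grad a_1}da_2)\psi$. Hence $\nabla_{\grad a_1}da_2=f^*(\nabla_Ydb_2)$ is horizontal, and by symmetry so is $[\grad a_1,\grad a_2]$. Such gradients span the horizontal bundle, so $\Omega=0$.
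\end{proof}

At Lipschitz constant one, the curvature can obstruct exactness even when a complementary summand is allowed.

\begin{prop}\label{prop:threshold}
Let $f$ be a Riemannian submersion of $M$ onto the flat torus $B=(\R/2\pi\mathbb Z)^n$, with coordinates $y_\alpha$. Suppose that the forms $f^*dy_\alpha$ are harmonic and that $\Omega\neq0$. Then for all sufficiently large $\Lambda$ there is no exact factorization of $D_M$ with gap $\Lambda$ and $[X,S]=f!$.
\end{prop}
\begin{proof}
Suppose that there are such factorizations with gaps $\Lambda_k\to\infty$. By Propositions \ref{prop:map} and \ref{prop:class} we may assume that they localize at a map $g$ with $g!=f!$. Then $[M]_g=[M]_f$ by Lemma \ref{l:PD}. Put $u_\alpha:=e^{iy_\alpha}$. Taking the product with $[u_\alpha]\in K^1(B)$ and using Poincar\'e duality on $M$, we find that $[u_\alpha\circ g]=[u_\alpha\circ f]$ in $K^1(M)$. Taking determinants shows that these two maps to the circle are homotopic.

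We suppress the index $k$ and put $P:=WW^*$, $\Phi(b):=W^*bW$ and $\beta_b:=(1-P)bW$. For smooth $b$, Lemma \ref{l:lip} shows that $\Phi(b)$ is a Lipschitz function with $W^*c(db)W=c_M(d\Phi(b))$. For real $b$ and smooth $\psi$ we therefore have
\begin{align*}
D\beta_b\psi&=i(1-P)c(db)W\psi+\beta_bD_M\psi,\\
\|\beta_b\psi\|^2&=\int_M\big(\Phi(b^2)-\Phi(b)^2\big)|\psi|^2,\\
\|(1-P)c(db)W\psi\|^2&=\int_M\big(\Phi(|db|^2)-|d\Phi(b)|^2\big)|\psi|^2 .
\end{align*}
We use these formulas for $b=\cos y_\alpha$ and $b=\sin y_\alpha$ and add the results. With $z:=\Phi(u_\alpha)$, the last two give $|z|\leq1$ and $|dz|\leq1$, and the gap gives
\[
\Lambda^2\int_M(1-|z|^2)|\psi|^2\leq2\int_M(1-|dz|^2)|\psi|^2+2\int_M(1-|z|^2)|D_M\psi|^2 .
\]
Summing over a fixed finite family of smooth spinors with $\sum_l|\psi_l|^2=1$, we obtain
\begin{equation}\label{eq:variance}
(\Lambda^2-C)\int_M(1-|z|^2)\leq2\int_M(1-|dz|^2)
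\end{equation}
with $C$ independent of $k$.

By localization and the bound $|dz|\leq1$, the functions $z$ converge uniformly to $u_\alpha\circ g$. For large $k$ we can thus write $z=|z|\,e^{i\phi}\,(u_\alpha\circ f)$, with $|z|\geq\frac12$ and $\phi$ a real Lipschitz function. Put $\omega:=f^*dy_\alpha+d\phi$. Then $|z|\,|\omega|\leq|dz|$, so that $|\omega|\leq2$. Since $f^*dy_\alpha$ is harmonic of unit length, $\int_M|\omega|^2=\vol(M)+\int_M|d\phi|^2$. Consequently,
\[
\int_M(1-|dz|^2)\leq\int_M\big((1-|z|^2)|\omega|^2-|d\phi|^2\big)\leq4\int_M(1-|z|^2)-\int_M|d\phi|^2 .
\]
For large $k$, this and \eqref{eq:variance} force $|z|=1$ and $d\phi=0$. Then $\beta_b=0$ for $b=\cos y_\alpha$ and $b=\sin y_\alpha$. These functions generate $C(B)$ as $\alpha$ varies, so $bW=W(b\circ f')$ for all $b\in C(B)$, where $f'$ is a translate of $f$. Proposition \ref{prop:rigid} now gives $\Omega=0$, which is a contradiction.
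\end{proof}

\begin{rem}
Let $M$ be a compact quotient of the three-dimensional Heisenberg group, with a left-invariant metric for which the projection $f$ onto the flat two-torus is a Riemannian submersion. Left-invariant vector fields are divergence free, so the forms $f^*dy_\alpha$ are harmonic, and the Heisenberg relation says that $\Omega\neq0$. By Theorem \ref{thm:main}, the class $f!$ gives exact factorizations of $\lambda D_M$ with arbitrarily large gap for every $\lambda<1$, and an asymptotic factorization of $D_M$. By Proposition \ref{prop:threshold} it gives no exact factorization of $D_M$ with large gap. Hence the strict inequality in Theorem \ref{thm:main}(1) cannot be relaxed. The product of $M$ with a circle is an example in even dimensions. Some maps of Lipschitz constant one, such as projections of Riemannian products, do admit exact factorizations of $D_M$ with every gap, and we do not characterize these maps here.
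\end{rem}

\end{document}
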